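# CENTRAL LIMIT THEOREMS FOR THE MULTISTAGE WIENER RECEIVER WITH UNEQUAL POWERS AND ANY NUMBER OF STAGES

Claude

*Autonomous unpublished manuscript*

Let $\beta_{km}$ be the signal-to-interference ratio (SIR) of user $k$ under the $m$-stage Wiener receiver, in a system with $K$ users and signatures of length $N$ whose entries are i.i.d. with a finite fourth moment. We show that, as $K/N\to y>0$, both $\beta_{km}$ and $\sum_k f(\beta_{km})$ are asymptotically Gaussian for every fixed $m$ and every bounded power profile. This includes the sum mutual information, which Pan and Zhou [*Ann. Appl. Probab.* **18** (2008) 1232–1270] treated for $m=1$ and equal powers and left open otherwise. Under a Green function condition on the limiting spectrum, both theorems hold uniformly over $1\le m\le\infty$. Some condition is needed: when one user is stronger than all the others, we find the exact power at which each uniform theorem fails. Beyond the larger of these two powers, the SIR has a non-Gaussian limit at a logarithmic number of stages.

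## 1. Introduction.

1.1. *The SIR of the multistage Wiener receiver.* In a synchronous code-division multiple-access system, user $k\le K$ has power $p_k$ and signature $\mathbf s_k=N^{-1/2}(v_{1k},\dots,v_{Nk})^T$, and the noise has variance $\sigma^2>0$. Put
$$\mathbf S=(\mathbf s_1,\dots,\mathbf s_K),\qquad \mathbf R=\sigma^2\mathbf I+\sum_jp_j\mathbf s_j\mathbf s_j^*,\qquad \mathbf R_k=\mathbf R-p_k\mathbf s_k\mathbf s_k^*.$$
The multistage Wiener (MSW) receiver of Goldstein, Reed and Scharf [8] is the best linear receiver in the column space of $\mathbf A_{km}=[\mathbf s_k,\mathbf R_k\mathbf s_k,\dots,\mathbf R_k^{m-1}\mathbf s_k]$. Its SIR is
$$\beta_{km}=p_k\mathbf s_k^*\mathbf A_{km}(\mathbf A_{km}^*\mathbf R_k\mathbf A_{km})^{-1}\mathbf A_{km}^*\mathbf s_k,$$
with a pseudo-inverse if necessary. For $m\ge N$ this equals $\beta_{k\infty}=p_k\mathbf s_k^*\mathbf R_k^{-1}\mathbf s_k$, the SIR of the minimum mean-square error (MMSE) receiver.

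Honig and Xiao [9] found the limit of $\beta_{km}$, and Loubaton and Hachem [13] studied its dependence on $m$ through orthogonal polynomials. Pan and Zhou [15] proved a central limit theorem for $\beta_{1m}$ with $m$ fixed and equal powers. For sums over all users they treated $m=1$ with equal powers, and identified $m>1$ and unequal powers as the remaining cases.

For the MMSE receiver, single-user fluctuations are known from [20, 14, 11]. Pan, Guo and Zhou [14] also treated the sum, for real entries with $Ev_{11}^4=3$ and under a restriction on the powers. The difference $(\beta_{k\infty}-\beta_{km})/p_k$ is a squared conjugate gradient error. For a single linear system, Paquette and Trogdon [16] found the fluctuations of such errors for fixed $m$, and Ding and Trogdon [7] for $m\ll N^{1/6}$. Those results resolve the error on its own small scale, which we do not attempt, but they do not cover sums over the $K$ dependent users.

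We settle both cases left in [15], and then ask whether the limit theorems hold for all $m$ at once. The assumptions are as follows.

(a) The $v_{ik}$ are i.i.d. with $Ev_{11}=0$, $E|v_{11}|^2=1$ and $\kappa=E|v_{11}|^4<\infty$. Either $Ev_{11}^2=0$, and we set $\vartheta=1$, or $v_{11}$ is real, and we set $\vartheta=2$.

(b) The powers are nonrandom, may depend on $N$, and lie in $(0,\bar p]$. Their empirical distribution converges weakly to $H\neq\delta_0$.

(c) $K/N\to y\in(0,\infty)$.

Write $\langle a\rangle=y\int a(p)\,dH(p)$, $\langle a\rangle_N=N^{-1}\sum_ka_k$ and $\nu(\varphi)=\int\varphi\,d\nu$. The limiting spectral law $\mu$ of $\mathbf R$ has a Stieltjes transform $t(z)$ which, for $z\in\mathbb C^+$, is the unique solution in $\mathbb C^+$ of
$$z=\Phi(t):=\sigma^2-\frac1t+\Big\langle\frac p{1+pt}\Big\rangle;\tag{1.1}$$
see [18]. Replacing $\langle\cdot\rangle$ by $\langle\cdot\rangle_N$ defines $\Phi_N$, $t_N$ and $\mu_N$. For a finite measure $\nu$ with compact support in $(0,\infty)$, set
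$$\mathcal E_m(\nu)=\min_{\deg u\le m,\ u(0)=1}\nu(u^2/x),\qquad B_m(\nu)=\nu(1/x)-\mathcal E_m(\nu)=\max_{\deg q<m}\nu(2q-xq^2),$$
over real polynomials, with $\mathcal E_\infty=0$. If $\nu_k$ is defined by $\nu_k(\varphi)=\mathbf s_k^*\varphi(\mathbf R_k)\mathbf s_k$, then $\beta_{km}=p_kB_m(\nu_k)$.

Let $b_m=B_m(\mu)$ and let $r_m$ be the minimizer in $\mathcal E_m(\mu)$, with $r_\infty=0$. Put $\varphi_m=(1-r_m^2)/x$, and let $\pi_0,\pi_1,\dots$ be the orthonormal polynomials of $x\,d\mu(x)$. An additional subscript $N$ denotes the same objects for $\mu_N$. Define
$$\mathcal C(\varphi,\psi)=\vartheta\mu(\varphi\psi)+(\kappa-1-\vartheta)\mu(\varphi)\mu(\psi).$$

By [19], $t$ extends continuously to $\mathbb R\setminus\{\sigma^2\}$, where $\mu$ has the density $\operatorname{Im}t/\pi$. Let $U$ be the open set on which this density is positive. Let $\Pi$ be the set of all subsequential limits of sequences $p_{k_N}$. The possible positions of outlying eigenvalues form the set
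$$\Theta=\{x\in\mathbb R\setminus\operatorname{supp}\mu:\ 1+pt(x)=0\text{ for some }p\in\Pi\}.$$
Denote by $g_J$ the Green function of $\mathbb C\setminus J$ with pole at infinity. For $\alpha\in\{1,2\}$ we use the following condition.

$(G_\alpha)$ There are finite unions of nondegenerate compact intervals $J\subset U$ and $I\subset(0,\infty)$ such that $\operatorname{supp}\mu\cup\Theta\cup\{\sigma^2\}$ lies in the interior of $I$ and $\max_Ig_J<\alpha g_I(0)$.

Finally, let $\bar{\mathbb N}=\{1,2,\dots,\infty\}$, and let $C(\bar{\mathbb N})$ be the space of sequences with $x_m\to x_\infty$, under the supremum norm.

THEOREM 1.1. *Suppose that* (a)–(c) *hold, and put $Z^{(k)}_{Nm}=\sqrt N(\beta_{km}/p_k-b_{Nm})$. For fixed $d$, the processes $(Z^{(k)}_{Nm})_{m\in\bar{\mathbb N}}$, $k\le d$, converge in finite-dimensional distributions to independent centered Gaussian processes with covariance $\mathcal C(\varphi_m,\varphi_n)$. Under $(G_2)$ they converge in distribution in $C(\bar{\mathbb N})$.*

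The functionals $M$ and $V$ in the next theorem are given in (1.3) and (1.4).

THEOREM 1.2. *Suppose that* (a)–(c) *hold and $f\in C^2[0,\infty)$. Put*
$$T_{Nm}=\sum_{k=1}^K\big(f(\beta_{km})-f(p_kb_{Nm})\big),\qquad w_m(p)=pf'(pb_m).$$
*Then $(T_{Nm})_{m\in\bar{\mathbb N}}$ converges in finite-dimensional distributions to a Gaussian process with covariance $V(w_m,\varphi_m;w_n,\varphi_n)$ and mean*
$$M(w_m,\varphi_m)+\vartheta\langle w_m\rangle\sum_{j<m}\mu(r_m^2\pi_j^2)+\tfrac12\langle p^2f''(pb_m)\rangle\,\mathcal C(\varphi_m,\varphi_m).\tag{1.2}$$
*Under $(G_1)$ it converges in distribution in $C(\bar{\mathbb N})$.*

REMARK 1.1. The sum mutual information corresponds to $f(x)=\log(1+x)$. Convergence in $C(\bar{\mathbb N})$ implies that any number of stages $m_N\to\infty$, however slowly growing and even if chosen from the data, gives the fluctuations of the MMSE receiver.

REMARK 1.2. Take $m=1$, $p_k=1$, $\vartheta=1$ and $f(x)=x$, and put $a=\sigma^2+y$. The mean is then $y/a^2+y^2/a^3$ and the variance is $(2y^2+(\kappa-1)y\sigma^4)/a^4$. The variance agrees with (5.34) of [15], and the mean is the one implied by (5.33) there. The mean printed in Theorem 1.2 of [15] agrees with it only when $\kappa=2$.

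COROLLARY 1.1. *Let $H$ be a finite mixture of point masses and of densities that are supported and bounded below on compact intervals. Suppose that $\Pi\setminus\operatorname{supp}H$ is finite, and let $g=g_{\overline U}$. Then $\Theta$ is finite, and $(G_\alpha)$ holds if*
$$g(\theta)<\alpha g(0)\quad\text{for all }\theta\in\Theta.$$
*If $\Pi=\operatorname{supp}H$, then $\Theta$ is empty and both theorems hold in $C(\bar{\mathbb N})$. This covers equal powers, and finitely many power classes of positive proportions.*

The constants $\alpha=1,2$ and the strict inequality cannot be improved.

THEOREM 1.3. *Assume* (a), *$K=yN+O(1)$, $p_1=\dots=p_{K-1}=1$ and $p_K=p\ge1$. Let $b>0$ solve $1/b=\sigma^2+y/(1+b)$, let $f'(b)\ne0$, and put*
$$p_1^*=2+\frac1b,\qquad p_2^*=1+\frac{(1+1/b)^2}{\sqrt y}.$$

(i) *$(Z^{(1)}_{Nm})_m$ converges in $C(\bar{\mathbb N})$ if and only if $p<p_2^*$.*

(ii) *$(T_{Nm})_m$ converges in $C(\bar{\mathbb N})$ if and only if $p<p_1^*$.*

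(iii) *For $p>1+\sqrt y$ define*
$$m_N=\Big\lfloor\frac{\log N}{2\log((p-1)/\sqrt y)}\Big\rfloor,\qquad \ell=\frac{\log((1+1/b)/\sqrt y)}{\log((p-1)/\sqrt y)}.$$
*If $p>p_1^*$, then $T_{Nm_N}$ is not tight. If $p>p_2^*$, then $\ell<1/2$ and there are nonrandom $c_N\asymp N^{-\ell}$ and $\tau_N\asymp1$ such that*
$$\frac{\beta_{1m_N}-b_{Nm_N}}{c_N}=\frac1{1+\tau_N}-\frac{\xi_1}{1+\tau_N\xi_1}+o_p(1).$$
*Here $\xi_1$ converges in law to a standard exponential variable if $\vartheta=1$, and to $\chi_1^2$ if $\vartheta=2$. In particular, every subsequential limit is non-Gaussian.*

For $y=1/2$ and $\sigma^2=0.1$, the thresholds are $p_1^*\approx2.17$ and $p_2^*\approx2.95$. Necessity is proved only in this model; for general profiles we prove that $(G_\alpha)$ is sufficient.

1.2. *Random matrices.* The proofs rest on two results about the signed measures $\varepsilon_k=\nu_k-\mu_N$. The first assertion below is a quadratic form limit theorem of the kind used in [11, 14, 15].

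THEOREM 1.4. *Assume* (a)–(c), *and let $\varphi,\psi$ range over smooth functions on $(0,\infty)$.*

(i) *For distinct users $k_1,\dots,k_d$, possibly depending on $N$, the families $(\sqrt N\varepsilon_{k_i}(\varphi))_\varphi$ converge in finite-dimensional distributions to independent centered Gaussian families with covariance $\mathcal C$.*

(ii) *We have $\max_k|\varepsilon_k(\varphi)|=o_p(1)$. For bounded nonrandom $c_k$,*
$$\sum_kc_k\varepsilon_k(\varphi)\varepsilon_k(\psi)=\langle c\rangle_N\mathcal C(\varphi,\psi)+o_p(1).$$

Put $L=\sigma^2+\bar p(3+\sqrt y)^2$. Off $[\sigma^2,L]$, neither $t(z)$ nor $1+pt(z)$ vanishes for $0\le p\le\bar p$. Set
$$h(z)=\frac1{1+pt(z)},\qquad a_w(z)=w(p)-\langle w\rangle\frac{t'(z)}{t(z)}\,p\,h(z)^2,$$
$$t_{12}=\frac{t(z_1)-t(z_2)}{z_1-z_2},\qquad \mathcal C(z_1,z_2)=\vartheta t_{12}+(\kappa-1-\vartheta)t(z_1)t(z_2).$$
All contours below lie in $\operatorname{Re}z>0$ and surround $[\sigma^2,L]$ counterclockwise.

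THEOREM 1.5. *Assume* (a)–(c). *Let $w$ range over continuous real functions on $[0,\bar p]$, and let $\varphi$ be a real polynomial or $1/x$. The variables $\sum_kw(p_k)\varepsilon_k(\varphi)$ are jointly asymptotically Gaussian, with mean*
$$M(w,\varphi)=-\frac1{2\pi i}\oint\varphi(z)\Big[t'\langle a_w\,p\,h\rangle+\langle w\rangle\frac{t'}t\langle p^2h^3\rangle\mathcal C(z,z)\Big]dz\tag{1.3}$$
*and covariance*
$$\begin{aligned}V(w,\varphi;\tilde w,\psi)=-\frac1{4\pi^2}\oint\!\!\oint\varphi(z_1)\psi(z_2)\Big[&\langle a_w(z_1)a_{\tilde w}(z_2)\rangle\mathcal C(z_1,z_2)\\&+\vartheta t_{12}^2\langle a_w(z_1)p\,h(z_2)\rangle\langle a_{\tilde w}(z_2)p\,h(z_1)\rangle\Big]dz_1dz_2.\end{aligned}\tag{1.4}$$

These sums are close relatives of the weighted traces studied by Hu, Yang and Han [10]. We give a direct proof.

Theorems 1.4 and 1.1 are proved in Sections 2 and 3, where Lemma 3.2 supplies the uniformity in $m$. Theorems 1.5 and 1.2 follow in Sections 4 and 5, Corollary 1.1 in Section 6, and Theorem 1.3 in Section 7. The Appendix contains the truncation. The letters $C,c,A$ denote positive constants independent of $N,k,m$, and $N$ is always large.

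**2. Proof of Theorem 1.4.** This section also applies, unchanged, to the truncated entries of the Appendix.

By [4], the extreme nontrivial singular values of $\mathbf S$ converge to $1+\sqrt y$ and $|1-\sqrt y|$. Hence $\Omega_0=\{\|\mathbf S\|\le2+\sqrt y\}$ has probability tending to one. For a nonrandom matrix $\mathbf D$ put $[\mathbf D]_k=\mathbf s_k^*\mathbf D\mathbf s_k-N^{-1}\operatorname{Tr}\mathbf D$. Expanding gives
$$N^2E[\mathbf D]_k[\mathbf D']_k=\operatorname{Tr}\mathbf{DD}'+|Ev_{11}^2|^2\operatorname{Tr}\mathbf D\mathbf D'^T+(\kappa-2-|Ev_{11}^2|^2)\sum_iD_{ii}D'_{ii}.\tag{2.1}$$

Let $F$ and $F_k$ be the empirical spectral laws of $\mathbf R$ and $\mathbf R_k$, with Stieltjes transforms $\hat t$ and $\hat t_k$. Put $\Delta_k=\nu_k-F_k$, and write $\nu_k(z)$, $\Delta_k(z)$, $\varepsilon_k(z)$ for Stieltjes transforms. Let $\mathbf Q=(\mathbf R-z)^{-1}$, with subscripts indicating removed users. Set
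$$h_k=\frac1{1+p_kt_N(z)},\qquad\hat h_k=\frac1{1+p_k\nu_k(z)},\qquad Y(w,z)=\sum_kw_k\Delta_k(z).$$
We work in $\mathcal D=\{|\operatorname{Re}z|\le L+2,\ 0<\eta\le1\}$, where $\eta=|\operatorname{Im}z|$, and write $X\prec X'$ for $X\le C\eta^{-A}X'$. By conjugation we may take $\operatorname{Im}z>0$.

If $s$ is the Stieltjes transform of a measure on $[\sigma^2,\infty)$, then $\operatorname{Im}((z-\sigma^2)s)\ge0$, so $|1+ps|^{-1}\le|z-\sigma^2|/\eta$. We also use the rank-one bound $|\hat t_k-\hat t|\le1/(N\eta)$.

*A variance bound.* Let $\Delta_{kl}=[\mathbf Q_k-\mathbf Q_{kl}]_k$. The difference $\Delta_k-\Delta_{kl}$ does not involve $\mathbf s_l$, while $\Delta_l$ and $\Delta_{lk}$ have mean zero with respect to $\mathbf s_l$. Using this and the symmetric statement, we get for $k\ne l$
$$E\Delta_k(z_1)\Delta_l(z_2)=E\Delta_{kl}(z_1)\Delta_{lk}(z_2).\tag{2.2}$$
Since $\mathbf Q_k-\mathbf Q_{kl}$ has rank at most one, (2.1) gives $E|\Delta_{kl}|^2\prec N^{-2}$. It also gives $E|\Delta_k|^2\prec N^{-1}$. Thus, for nonrandom weights,
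$$EY(w,z)=0,\qquad E|Y(w,z)|^2\prec\max_k|w_k|^2.\tag{2.3}$$

*Comparison with $\mu_N$.* For $s\in\mathbb C^+$ with $|s|\le1/\eta$,
$$|s-t_N(z)|\le4\eta^{-2}|\Phi_N(s)-z|.\tag{2.4}$$
Indeed, if $|\Phi_N(s)-z|\le\eta/2$, uniqueness gives $s=t_N(\Phi_N(s))$, and we use the derivative bound for $t_N$. Otherwise (2.4) is trivial. In particular $t_N\to t$.

Taking the trace of $(\mathbf R-z)\mathbf Q=\mathbf I$ yields
$$1+(z-\sigma^2)\hat t=\langle1-\hat h\rangle_N,\tag{2.5}$$
so that $\hat t\,(z-\Phi_N(\hat t))=\langle(1+p\hat t)^{-1}-\hat h\rangle_N$. On $\Omega_0$ we have $|\hat t|\ge c\eta$. By (2.4) and the Cauchy–Schwarz inequality,
$$N|\hat t-t_N|^2+\sum_k|\varepsilon_k(z)|^2\prec1+\sum_k|\Delta_k(z)|^2\quad\text{on }\Omega_0.\tag{2.6}$$

Now subtract from (2.5) its analogue for $t_N$. We use
$$h_k-\hat h_k=p_kh_k^2\varepsilon_k-p_k^2h_k^2\hat h_k\varepsilon_k^2,\qquad z-\sigma^2-\langle ph^2\rangle_N=-t_N/t_N',$$
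where the second identity comes from differentiating (1.1). The result is
$$N(\hat t-t_N)=-\frac{t_N'}{t_N}\Big[Y(ph^2,z)+\sum_kp_kh_k^2(\hat t_k-\hat t)-\sum_kp_k^2h_k^2\hat h_k\varepsilon_k^2\Big].\tag{2.7}$$
With $a_k=w_k-\langle w\rangle_N(t_N'/t_N)p_kh_k^2$, it follows that
$$\sum_kw_k\varepsilon_k=Y(a,z)+\sum_ka_k(\hat t_k-\hat t)+\langle w\rangle_N\frac{t_N'}{t_N}\sum_kp_k^2h_k^2\hat h_k\varepsilon_k^2.\tag{2.8}$$

Fix a large integer $A_0$, and for a signed measure $\nu$ put $\|\nu\|_*=\int_{\mathcal D}|\nu(z)|\eta^{A_0}d^2z$. The Helffer–Sjöstrand formula [6] gives
$$|\nu(\varphi)|\le C\|\varphi\|_{C^{A_0+1}}\|\nu\|_*\qquad\text{if }\operatorname{supp}\varphi\subset(0,L+1).\tag{2.9}$$
From (2.3) and (2.6)–(2.8) we obtain
$$E1_{\Omega_0}\big(\|\varepsilon_k\|_*^2+\|F_k-\mu_N\|_*\big)\le\frac CN,\qquad E1_{\Omega_0}\Big\|\sum_kw_k\varepsilon_k\Big\|_*\le C\max_k|w_k|.\tag{2.10}$$
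They also give $\max_k\|F_k-\mu_N\|_*=O_p(1/N)$. After cutting off the test functions, it therefore suffices to prove the theorem for $\Delta_k$ and $\varphi,\psi\in C_0(\mathbb R)$.

*Finitely many users.* The variable $Q_{ii}-(\mathbf Q_k)_{ii}=-p_k\hat h_k(\mathbf Q_k\mathbf s_k)_i(\mathbf s_k^*\mathbf Q_k)_i$ has second moment $O(N^{-2})$. The Efron–Stein inequality gives $\operatorname{Var}Q_{ii}=O(1/N)$, and $EQ_{ii}=E\hat t\to t$ by symmetry.

Let $\mathbf R'$ be $\mathbf R$ with the $d$ users removed, and put $\mathbf D=\varphi(\mathbf R')$ for real $\varphi$. The functions $1/(x-z)$ span a dense subspace of $C_0(\mathbb R)$. Hence, in $L^1$,
$$\frac1N\operatorname{Tr}\mathbf D^2\to\mu(\varphi^2),\qquad\frac1N\sum_i|D_{ii}-\mu(\varphi)|^2\to0,\qquad\frac1N\|\mathbf D-\varphi(\mathbf R_{k_j})\|_{HS}^2\to0.$$
By (2.1), $\sqrt N(\Delta_{k_j}(\varphi)-[\mathbf D]_{k_j})\to0$ in $L^2$. The variables $[\mathbf D]_{k_j}$ are independent given $\mathbf R'$.

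Let $\mathbf D_-$ be the strictly lower triangular part of $\mathbf D$, and let $\mathbf v=\sqrt N\mathbf s_k$. Then
$$\sqrt N[\mathbf D]_k=N^{-1/2}\sum_i\big\{D_{ii}(|v_i|^2-1)+2\operatorname{Re}\bar v_i(\mathbf D_-\mathbf v)_i\big\}$$
is a sum of martingale differences. The squares of the braces are uniformly integrable, which gives the Lindeberg condition. The sum of conditional variances is a constant plus $N^{-1}$ times linear and quadratic forms in $\mathbf v,\bar{\mathbf v}$. Since $\|\mathbf D_-\|\le C\|\mathbf D\|\log N$ by [12], their coefficient arrays have Euclidean norm $O(\sqrt N\log^2N)$. The sum therefore concentrates at its mean, which tends to $\mathcal C(\varphi,\varphi)$. The martingale central limit theorem and the Cramér–Wold device give (i).

*All users.* Second moments converge as well, and the users in (i) are arbitrary. Thus the variables $N\Delta_k(\varphi)^2$ are uniformly integrable, and pairs of users are asymptotically independent, uniformly over pairs. The first fact gives $\sum_kP(|\Delta_k(\varphi)|>\delta)\to0$ for every $\delta>0$. Truncating $N\Delta_k(\varphi)\Delta_k(\psi)$ at a fixed level and computing a variance gives
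$$\sum_kc_k\Delta_k(\varphi)\Delta_k(\psi)-\langle c\rangle_N\mathcal C(\varphi,\psi)\to0\quad\text{in }L^1.\tag{2.11}$$
This proves (ii). $\square$

**3. Proof of Theorem 1.1.** Put $X_{km}=B_m(\nu_k)-b_{Nm}$. Writing $u=r_{Nm}-xq$ in the definition of $\mathcal E_m$ gives
$$X_{km}=\varepsilon_k(\varphi_{Nm})+\rho_{km},\qquad\rho_{km}=\max_{\deg q<m}\nu_k(2r_{Nm}q-xq^2)\ge0,\tag{3.1}$$
with $\rho_{k\infty}=0$.

Fix $m<\infty$. We have $\mu_N(r_{Nm}q)=0$ whenever $\deg q<m$. By Theorem 1.4(ii), the matrices $(\nu_k(x\pi_{Ni}\pi_{Nj}))_{i,j<m}$ tend to the identity uniformly in $k$. Therefore, uniformly in $k$,
$$\rho_{km}=(1+o_p(1))\sum_{j<m}\varepsilon_k(r_{Nm}\pi_{Nj})^2.\tag{3.2}$$
The coefficients of all these polynomials converge, since $\mu_N\to\mu$ and $\mu$ has infinite support. Theorem 1.4(i) now gives the finite-dimensional convergence.

The uniform statement needs two lemmas.

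LEMMA 3.1. (i) *On a compact set $J\subset U$, the density of $\mu_N$ is at least some $c>0$.*

(ii) *Every neighborhood of $\operatorname{supp}\mu\cup\Theta$ contains $\operatorname{supp}\mu_N$ for large $N$.*

(iii) *Let $W$ be a compact interval disjoint from $\operatorname{supp}\mu$. Suppose that, with probability tending to one, $\mathbf R$ has no eigenvalue in a fixed neighborhood of $W$. Then, with probability tending to one, no $\mathbf R_k$ has an eigenvalue in $W$.*

PROOF. (i) For $x\in U$ we have $t(x)\in\mathbb C^+$ and $\Phi(t(x))=x$. Take a small closed disc in $\mathbb C^+$ around $t(x)$. By Rouché's theorem, its image under $\Phi_N$ contains a fixed neighborhood of $x$. By uniqueness, $t_N(z)$ lies in the disc for all $z\in\mathbb C^+$ near $x$. Compactness gives the claim.

(ii) Let $x\notin\operatorname{supp}\mu\cup\Theta$. Then $t(x)\neq0$ by (1.1), $\Phi_N\to\Phi$ uniformly near $t(x)$, and $\Phi'(t(x))=1/t'(x)>0$. So $\Phi_N$ has a local inverse on a fixed neighborhood of $x$, which is real on the real line and preserves $\mathbb C^+$. By uniqueness this inverse is $t_N$, so $\mu_N$ has no mass there. Use compactness of $[\sigma^2,L]$.

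(iii) With probability tending to one, the functions
$$\hat h_k(z)=1-p_k\mathbf s_k^*\mathbf Q\mathbf s_k=\frac{\det(\mathbf R_k-z)}{\det(\mathbf R-z)}$$
are analytic and uniformly bounded in a complex neighborhood of $W$. By Theorem 1.4(ii), $\max_k|\hat h_k(z)(1+p_kt(z))-1|=o_p(1)$ for each nonreal $z$. Vitali's theorem makes this uniform on $W$, so no $\hat h_k$ vanishes there. $\square$

Apply the theorem of Bai and Silverstein [2] to $\mathbf P^{1/2}\mathbf S^*\mathbf S\mathbf P^{1/2}$, where $\mathbf P=\operatorname{diag}(p_k)$. It states that, under (a)–(c), $\mathbf R$ almost surely has no eigenvalue for large $N$ in a compact subinterval of $(\sigma^2,\infty)$ that stays a positive distance from $\operatorname{supp}\mu$ and $\operatorname{supp}\mu_N$.

Assume $(G_\alpha)$. By this theorem and Lemma 3.1, there are a compact set $I_0$ in the interior of $I$ and events $\Omega\subset\Omega_0$ with $P(\Omega)\to1$, on which $I_0$ contains $\operatorname{supp}\mu_N$ and the spectra of all $\mathbf R_k$.

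Put $\gamma=\max_Ig_J$, choose $\gamma_0<g_I(0)$ with $\gamma<\alpha\gamma_0$, and set
$$\lambda_m=e^{-\gamma_0m},\qquad\Lambda_m=e^{(\gamma-\gamma_0)m},\qquad D_{km}=\mathcal E_m(\nu_k)-\mathcal E_m(\mu_N)=X_{k\infty}-X_{km}.$$
Write $\|\cdot\|_I$ for the supremum norm on $I$, and $X\lesssim X'$ for $X\le Cm^AX'$. Bernstein's lemma [17, Theorem 5.5.7] provides two facts. First, $\|u\|_I\le e^{\gamma m}\|u\|_J$ if $\deg u\le m$. Second, some real $u$ of degree at most $m$ has $u(0)=1$ and $\|u\|_I\le C\lambda_m$. In particular,
$$\mathcal E_m(\nu_k)+\mathcal E_m(\mu_N)\le C\lambda_m^2\quad\text{on }\Omega.\tag{3.3}$$

LEMMA 3.2. *For all $k$ and all $m<\infty$,*
$$\|r_{Nm}\|_I\lesssim\Lambda_m,\qquad E1_\Omega\rho_{km}\lesssim\frac{\Lambda_m^2}N,\qquad E1_\Omega D_{km}^2\lesssim\frac{\lambda_m^2\Lambda_m^2}N.$$

PROOF. Let $\delta$ be the norm of the functional $\Delta_k$ on the subspace $\{u/x:\deg u\le2m\}$ of $L^2(F_k)$. Applying (2.1) to an orthonormal basis, conditionally on $\mathbf R_k$, gives $E\delta^2\le Cm/N$. Put
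$$\zeta=\delta^2+\|\varepsilon_k\|_*^2+\|F_k-\mu_N\|_*.$$
By (2.10), $E1_\Omega\zeta\le Cm/N$. The rest of the argument is deterministic, on $\Omega$. We drop the index $m$ from $\lambda,\Lambda$ and write $\|u\|^2=\mu_N(u^2)$.

Insert a cutoff that equals one on $I_0$ and is supported in $I$. Markov's inequality for derivatives of polynomials and (2.9) give $|(F_k-\mu_N)(u/x)|\lesssim\zeta\|u\|_I$ for $\deg u\le2m+1$. In particular, $F_k(u^2)\lesssim\|u\|^2+\zeta\|u\|_I^2$ for $\deg u\le m$. With the definition of $\delta$, this yields, for $u_1,u_2$ of degree at most $m$,
$$|\varepsilon_k(u_1u_2/x)|\lesssim\|u_1\|_I\big(\sqrt\zeta\,\|u_2\|+\zeta\|u_2\|_I\big).\tag{3.4}$$

Let $\chi$ equal $((x-x_-)(x_+-x))^{A_0+2}$ on each component $[x_-,x_+]$ of $J$, and zero elsewhere. If $\deg u\le m$, Markov's inequality shows that $|u|\ge\|u\|_J/2$ on a subinterval of $J$ of length $cm^{-2}$. By Lemma 3.1(i) and (2.9),
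$$\|u\|_J^2\lesssim\mu_N(\chi u^2),\qquad|\varepsilon_k(\chi u^2)|\lesssim\sqrt\zeta\,\|u\|_J^2.\tag{3.5}$$
For $r=r_{Nm}$, (3.3) and (3.5) give $\|r\|\lesssim\lambda$ and $\|r\|_I\lesssim\Lambda$.

We claim that
$$\rho_{km}\lesssim\zeta\Lambda^2.\tag{3.6}$$
Fix a small $c_1$ and a large $A_1$. If $\zeta\ge c_1m^{-A_1}$, the claim follows from $\rho_{km}\le\nu_k(r^2/x)\lesssim\Lambda^2$.

Otherwise (3.5) gives $\|u\|_J^2\lesssim\nu_k(u^2)$. The minimizer $\tilde r$ in $\mathcal E_m(\nu_k)$ then also satisfies $\|\tilde r\|_I\lesssim\Lambda$. Put $u=r-\tilde r$. Since $u(0)=0$, optimality gives $\mu_N(ru/x)=0$ and $\nu_k(\tilde ru/x)=0$. Hence
$$\mu_N(u^2/x)=\varepsilon_k(\tilde ru/x),\qquad\rho_{km}=\varepsilon_k(ru/x).$$
The first identity and (3.4) give $\|u\|^2\lesssim\Lambda\sqrt\zeta\|u\|+\zeta\Lambda^2$, so $\|u\|\lesssim\Lambda\sqrt\zeta$. The second identity and (3.4) then give (3.6).

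Finally,
$$D_{km}=\varepsilon_k(r^2/x)-\rho_{km},\tag{3.7}$$
so $|D_{km}|\lesssim\sqrt\zeta\lambda\Lambda+\zeta\Lambda^2$. If $\zeta\Lambda^2\le\lambda^2$, the first term dominates. If not, (3.3) gives $|D_{km}|\le C\lambda^2\le C\sqrt\zeta\lambda\Lambda$. In both cases $D_{km}^2\lesssim\zeta\lambda^2\Lambda^2$. Take expectations. $\square$

Under $(G_2)$, $\lambda_m\Lambda_m=e^{(\gamma-2\gamma_0)m}$ decays exponentially. Therefore
$$E1_\Omega\sup_{m\ge n}|Z^{(k)}_{Nm}-Z^{(k)}_{N\infty}|^2\le C\sum_{m\ge n}m^A\lambda_m^2\Lambda_m^2,$$
which tends to zero as $n\to\infty$, uniformly in $N$. Together with the finite-dimensional convergence, this proves convergence in $C(\bar{\mathbb N})$. $\square$

**4. Proof of Theorem 1.5.** By (2.9), (2.10) and polynomial approximation of $1/x$ on a disc containing the contour, it suffices to treat polynomials $\varphi$. By the Appendix we may assume that $|v_{ik}|\le\varsigma_N\sqrt N$ with $\varsigma_N\to0$, and that $P(\Omega_0^c)=o(N^{-j})$ for every $j$.

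Let $\tilde\chi$ be an almost analytic cutoff, supported in $\overline{\mathcal D}$ and equal to one near $[\sigma^2,L]$, with $|\bar\partial\tilde\chi|\le C\eta^{A_0}$. For $G$ analytic off $[\sigma^2,L]$, Stokes' formula gives
$$-\frac1{2\pi i}\oint\varphi G\,dz=\frac1\pi\int_{\mathcal D}\varphi G\,\bar\partial\tilde\chi\,d^2z.\tag{4.1}$$
Apply the right-hand side to (2.8), and call $Y_N$ the contribution of $Y(a,z)$. It has mean zero.

*The mean.* For nonreal $z$, the bounded variables $N(\hat t_k-\hat t)=p_k\hat h_k\mathbf s_k^*\mathbf Q_k^2\mathbf s_k$ equal $p_kh_kt'+o_p(1)$ uniformly in $k$. By Theorem 1.4(ii), the last two terms of (2.8) converge in probability to the bracket in (1.3). On $\Omega_0$ they are uniformly integrable, by (2.6) and (2.11), and their $L^1$ norms are $\prec1$. Dominated convergence in (4.1) gives
$$\sum_kw(p_k)\varepsilon_k(\varphi)=Y_N+M(w,\varphi)+o_p(1).$$

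*The covariance.* Section 2 shows that $NE\Delta_k(z_1)\Delta_k(z_2)\to\mathcal C(z_1,z_2)$ uniformly in $k$. For $k\ne l$, put $W(z)=N\,\mathbf s_k^*\mathbf Q_{kl}\mathbf s_l\,\mathbf s_l^*\mathbf Q_{kl}\mathbf s_k$, which is symmetric in $k$ and $l$. The Sherman–Morrison formula gives
$$N\Delta_{kl}=-p_l\frac{W-\mathbf s_l^*\mathbf Q_{kl}^2\mathbf s_l}{1+p_l\mathbf s_l^*\mathbf Q_{kl}\mathbf s_l}=-p_lh_l(W-t')+o(1)$$
in $L^2$, uniformly in $k,l$. Here we used that the second moment of the numerator with respect to $\mathbf s_k$ is at most $C\|\mathbf s_l\|^4$, which is uniformly integrable.

Apply (2.1) to the matrices $\mathbf Q_{kl}(z_j)\mathbf s_l\mathbf s_l^*\mathbf Q_{kl}(z_j)$, $j=1,2$. The trace of their product is $(\mathbf s_l^*\mathbf Q_{kl}(z_1)\mathbf Q_{kl}(z_2)\mathbf s_l)^2$, which tends to $t_{12}^2$ in $L^1$. The transpose term is the same in the real case and negligible otherwise. The diagonal term has expectation $O(1/N)$. So (2.2) gives
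$$N^2E\Delta_k(z_1)\Delta_l(z_2)=\vartheta t_{12}^2\,p_kh_k(z_2)\,p_lh_l(z_1)+o(1).$$
Sum over $k,l$ and use (2.3) for domination. The covariances of the variables $Y_N$ then converge to (1.4).

*Gaussianity.* We use the graph counting method, as in Anderson and Zeitouni [1]. On $\Omega_0$, taking the residue at infinity in (4.1) shows that
$$Y_N=\sum_{n\le\deg\varphi}\sum_kc_{kn}\Delta_k(x^n)$$
with bounded nonrandom $c_{kn}$. Both sides are bounded by a power of $N$, so their moments differ by $o(1)$. Up to a constant, the right-hand side is a sum, with bounded coefficients, of monomials
$$N^{-n}\prod_{j=1}^n\bar v_{i_jk_j}v_{i_jk_{j+1}},\qquad k_{n+1}=k_1.$$
These are indexed by closed walks of bounded length in the complete bipartite graph. The same is true of any linear combination of variables $Y_N$.

Expand the cumulant of order $q\ge3$ over $q$-tuples of walks. A tuple contributes only if every edge $e$ has total multiplicity $d_e\ge2$, and the walks cannot be split into two edge-disjoint groups. Let their union have $n_v$ vertices and $n_e$ edges, so $n_v\le n_e+1$. Since $E|v_{11}|^d\le C(\varsigma_N\sqrt N)^{(d-4)_+}$, the tuples of a given shape contribute
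$$O\Big(N^{\,n_v-\frac12\sum_e\min(d_e,4)}\,\varsigma_N^{\sum_e(d_e-4)_+}\Big).$$

If $n_v\le n_e$, the exponent of $N$ is negative unless the graph has exactly one cycle and every $d_e=2$. In that case each walk shares an edge with another, and so traverses that edge once. The edges which a closed walk traverses an odd number of times form a subgraph with even degrees. Hence every walk covers the cycle, and $d_e\ge q>2$ on it, a contradiction.

If $n_v=n_e+1$, the graph is a tree, and each walk traverses each of its edges at least twice. If two edges are shared, the exponent of $N$ is negative. Otherwise one edge is shared by all $q$ walks, so its multiplicity is at least $6$, and the contribution is $O(\varsigma_N^2)$.

All cumulants of order at least three thus tend to zero. $\square$

**5. Proof of Theorem 1.2.** Taylor's formula gives
$$T_{Nm}=\sum_kw_{km}X_{km}+\sum_kc_{km}X_{km}^2,\tag{5.1}$$
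where
$$w_{km}=p_kf'(p_kb_{Nm}),\qquad c_{km}=p_k^2\int_0^1(1-s)f''(p_kb_{Nm}+sp_kX_{km})\,ds.$$

Fix $m\in\bar{\mathbb N}$ and insert (3.1). By (2.10),
$$\sum_kw_{km}\varepsilon_k(\varphi_{Nm})=\sum_kw_m(p_k)\varepsilon_k(\varphi_m)+o_p(1),$$
and Theorem 1.5 applies to this sum. By (3.2), Theorem 1.4(ii) and $\mu(r_m\pi_j)=0$, the sum $\sum_kw_{km}\rho_{km}$ converges in probability to the second term of (1.2). Moreover, $\max_k|X_{km}|$ and $\sum_k\rho_{km}^2$ are $o_p(1)$. So the last sum in (5.1) converges to the third term of (1.2). This proves the finite-dimensional convergence.

Now assume $(G_1)$, so that $\Lambda_m$ decays exponentially. By (3.7),
$$\sum_k(w_{km}X_{km}-w_{k\infty}X_{k\infty})=\sum_k(w_{km}-w_{k\infty})\varepsilon_k(1/x)-\sum_kw_{km}\varepsilon_k(r_{Nm}^2/x)+\sum_kw_{km}\rho_{km}.$$
Here $|w_{km}-w_{k\infty}|\le C\lambda_m^2$. By (2.9), (2.10), Markov's inequality and Lemma 3.2, the $L^1$ norm of this expression on $\Omega$ is $\lesssim\Lambda_m^2$. This is summable in $m$.

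On $\Omega$ the $c_{km}$ are bounded. By (3.3) and the uniform continuity of $f''$ on compact sets, $\max_k|c_{km}-c_{k\infty}|\le o_m$ for a nonrandom sequence $o_m\to0$ independent of $N$. Hence
$$\Big|\sum_k(c_{km}X_{km}^2-c_{k\infty}X_{k\infty}^2)\Big|\le o_m\sum_kX_{k\infty}^2+C\Big(\sum_kX_{k\infty}^2\sum_kD_{km}^2\Big)^{1/2}+C\sum_kD_{km}^2.$$
We have $\sum_kX_{k\infty}^2=O_p(1)$, and $E1_\Omega\sum_kD_{km}^2\lesssim\lambda_m^2\Lambda_m^2$ is summable. Thus, for every $\delta>0$,
$$\lim_{n\to\infty}\limsup_NP\Big(\sup_{m\ge n}|T_{Nm}-T_{N\infty}|>\delta\Big)=0,$$
which completes the proof. $\square$

**6. Proof of Corollary 1.1.** We first check that $U$ has finitely many components. Let $x\in\operatorname{supp}\mu\setminus U$ with $x\neq\sigma^2$, and put $u=-1/t(x)\in\mathbb R\setminus\{0\}$. Taking imaginary parts in (1.1) and using Fatou's lemma gives $\langle p^2/(p-u)^2\rangle\le1$. The assumption on $H$ then forces $u\notin\operatorname{supp}H$.

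Strict inequality would mean $\Phi'(t(x))>0$, and local inversion would give $x\notin\operatorname{supp}\mu$. So equality holds. By strict convexity, this equation has at most two solutions $u$ in each component of $\mathbb R\setminus\operatorname{supp}H$. Since $x=\Phi(-1/u)$, the set $\operatorname{supp}\mu\setminus U$ is finite.

By [19, Theorem 4.1], $-1/t(x)\notin\operatorname{supp}H$ whenever $x\notin\operatorname{supp}\mu$. Also, $t$ is strictly increasing on each component of $\mathbb R\setminus\operatorname{supp}\mu$. So $\Theta$ is finite, and it is empty if $\Pi=\operatorname{supp}H$.

Let $J_n$ increase to $U$, and let $I_n$ be the closed $1/n$-neighborhood of $\overline U\cup\Theta\cup\{\sigma^2\}$. Finite sets are polar, so $g_{J_n}\downarrow g$ and $g_{I_n}(0)\uparrow g(0)$; see [17]. By Dini's theorem,
$$\max_{I_n}g_{J_n}\to\max_{\Theta\cup\{\sigma^2\}}g.$$
Finally, $g$ is strictly decreasing to the left of $\overline U$, so $g(\sigma^2)<g(0)$. Thus $(G_\alpha)$ holds with $J_n,I_n$ for large $n$. $\square$

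**7. Proof of Theorem 1.3.** Here $\mu$ is a shifted Marchenko–Pastur law. It is carried by $\Sigma=\sigma^2+[(1-\sqrt y)^2,(1+\sqrt y)^2]$, together with an atom at $\sigma^2$ if $y<1$. With $\omega=-(1+1/t)/\sqrt y$, equation (1.1) becomes
$$x=\sigma^2+1+y+\sqrt y(\omega+1/\omega),\qquad|\omega|>1,$$
and $g=\log|\omega|$. Since $t(0)=b$, we have $\omega(0)=-(1+1/b)/\sqrt y$.

If $p\le1+\sqrt y$, then $\Theta$ is empty. Otherwise $\Theta=\{\theta\}$ with $\omega(\theta)=(p-1)/\sqrt y$; this is the familiar outlier of [5]. Then $\ell=g(0)/g(\theta)$, and $p<p_\alpha^*$ is equivalent to $\ell>1/\alpha$. Corollary 1.1 gives the "if" parts of (i) and (ii).

From now on let $p>1+\sqrt y$ and $m=m_N$, so that $\omega(\theta)^{2m}\asymp N$. The orthonormal polynomials of $\mu$ are the classical Chebyshev combinations
$$P_n=\frac{\omega^n(\omega+y^{-1/2})-\omega^{-n}(\omega^{-1}+y^{-1/2})}{\omega-\omega^{-1}},\tag{7.1}$$
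and $r_m=P_m/P_m(0)$. The factor $\omega+y^{-1/2}$ vanishes at neither $0$ nor $\theta$. Therefore
$$\mathcal E_m(\mu)\asymp N^{-\ell},\qquad c_N:=\frac{r_m(\theta)^2}{\theta N}\asymp N^{-\ell},\qquad\tau_N:=\frac\theta N\max_{\deg q<m}\frac{q(\theta)^2}{\mu(xq^2)}\asymp1.$$
Put $\psi_N(\xi)=\xi/(1+\tau_N\xi)$. Write $u=r_m-xq$, minimize first with $q(\theta)$ fixed, and then minimize over $q(\theta)$. This gives
$$\mathcal E_m(\mu+\xi\delta_\theta/N)=\mathcal E_m(\mu)+c_N\psi_N(\xi),\qquad\xi\ge0.\tag{7.2}$$

Fix a small $\epsilon>0$. Let $\Sigma_\epsilon$ be the $\epsilon$-neighborhood of $\Sigma$, with the point $\sigma^2$ added if $y<1$. Call a measure $\nu$ *admissible with weight $\xi$* if:

- it is carried by $\Sigma_\epsilon\cup[\theta-2N^{-1/4},\theta+2N^{-1/4}]$;
- it has mass $\xi/N$ on the last interval;
- $\|\nu-\mu\|_*\le N^{-1/4}$.

LEMMA 7.1. *If $\nu$ is admissible with weight $\xi$, then*
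$$\mathcal E_m(\nu)=\mathcal E_m(\mu)+c_N\psi_N(\xi)+O\big((1+\xi)N^{-\ell-1/8}\big).$$

PROOF. Let $\deg u\le m$ and $\mu(u^2)=1$. Since $m=O(\log N)$, expansion in the basis (7.1) gives $|u|\le CN^{1/20}$ within $2\epsilon$ of $\Sigma$, if $\epsilon$ is small. If $y<1$, then also $|u(\sigma^2)|\le C$, and near this isolated atom we replace $u^2/x$ by its value there. A cutoff, Markov's inequality and (2.9) give
$$\int_{\Sigma_\epsilon}\frac{u^2}x\,d\nu=\mu(u^2/x)+O(N^{-1/8}).$$
By (7.1), $|u|\le C\sqrt N$ in the complex disc of radius $1/m$ around $\theta$. By Cauchy's estimate, $u^2/x$ varies by $O(mN^{3/4})$ on the interval around $\theta$. Thus, uniformly in $u$,
$$\nu(u^2/x)=\big(1+O((1+\xi)N^{-1/8})\big)\,(\mu+\xi\delta_\theta/N)(u^2/x).$$
This is homogeneous in $u$. Minimize under $u(0)=1$ and use (7.2). $\square$

*The measure $\mu_N$ is admissible with weight $1$.* By (2.4), $\|\mu_N-\mu\|_*=O(1/N)$. The measure $\mu_N$ is the limiting law of the systems of dimension $nN$ in which each power is repeated $n$ times, as $n\to\infty$. Since all powers are at least one, [4] shows that it has no mass in $(\sigma^2,\sigma^2+(1-\sqrt{K/N})^2)$. By Lemma 3.1(ii), it remains to examine a small neighborhood of $\theta$.

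Near $t=-1/p$ we have
$$\Phi_N(t)=\Phi(t)+\frac1{N(t+1/p)}+O(1/N),$$
with an analytic error term, and $\Phi'(-1/p)>0$. Hence $\Phi_N'(t)>0$ for real $t$ with $N^{-1/3}\le|t+1/p|\le c$. By local inversion, $\mu_N$ has no mass where $N^{-1/4}\le|x-\theta|\le c'$, for some $c'>0$. On a small fixed circle around $-1/p$ we have $t_N(\Phi_N(t))=t$. Integrating over this circle, the mass near $\theta$ is
$$-\frac1{2\pi i}\oint t\,d\Phi_N(t)=\frac1{2\pi i}\oint\Phi_N(t)\,dt=\frac1N.$$

*Most $\nu_k$ are admissible.* Let $\theta_k$ be the top eigenvalue of $\mathbf R_k$, with unit eigenvector $\mathbf u_k$, and put $\xi_k=N|\mathbf u_k^*\mathbf s_k|^2$. Then $E\xi_k=1$.

With probability tending to one, all other eigenvalues of all $\mathbf R_k$ lie in $\Sigma_\epsilon$. At the upper edge this follows from [4] and $\mathbf R_k\le\mathbf R_K+p\,\mathbf s_K\mathbf s_K^*$. At the lower edge it follows from [4] and interlacing for $\mathbf S^*\mathbf S$ if $y<1$, and from [4] and Lemma 3.1(iii) if $y>1$. For $y=1$ the lower bound is trivial.

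The top eigenvalue $\hat\theta$ of $\mathbf R$ solves $1+p\nu_K(\hat\theta)=0$. By (2.10), $\nu_K(z)-t(z)=O_p(N^{-1/2})$ uniformly near $\theta$, where $1+pt$ has a simple zero. So $\hat\theta=\theta+O_p(N^{-1/2})$. If $\mathbf u$ is the top eigenvector of $\mathbf R$, then for $k<K$
$$\hat\theta-|\mathbf u^*\mathbf s_k|^2\le\theta_k\le\hat\theta,\qquad\sum_k|\mathbf u^*\mathbf s_k|^2\le\|\mathbf S\|^2.$$
Together with (2.10), this shows that $\nu_k$ is admissible with weight $\xi_k$ for all but $O_p(N^{1/2})$ users. By exchangeability, user 1 is exceptional with probability tending to zero.

For the exceptional users, test $\mathcal E_m$ with $(1-x/\theta_k)(1-x/\sigma^2)$ times the Chebyshev polynomial of degree $m-2$ of the enlarged interval, normalized at $0$. For small $\epsilon$ this gives $\mathcal E_m(\nu_k)\le N^{-\ell+1/8}$. Lemma 7.1 now yields $\sum_k\mathcal E_m(\nu_k)=O_p(Nc_N)$ and
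$$\frac{D_{1m}}{c_N}=\psi_N(\xi_1)-\psi_N(1)+o_p(1),\qquad\frac1{Kc_N}\sum_kD_{km}=\Psi_N+o_p(1),\tag{7.3}$$
where $\Psi_N=K^{-1}\sum_{k<K}(\psi_N(\xi_k)-\psi_N(1))$.

*The law of $\xi_1$.* The vector $\mathbf u_1$ is proportional to $\mathbf Q_{1K}(\theta_1)\mathbf s_K$. This vector differs by $o_p(1)$ in norm from $\mathbf Q_{1K}(\theta)\mathbf s_K$, whose norm stays away from zero. When $\mathbf Q_{1K}(\theta)$ is bounded, the sum of the fourth powers of the moduli of its coordinates has conditional expectation $O(1/N)$. So the largest coordinate of $\mathbf u_1$ is $o_p(1)$. Since $\mathbf u_1$ is independent of $\mathbf s_1$, Lindeberg's theorem shows that $\sqrt N\mathbf u_1^*\mathbf s_1$ tends to a standard complex or real Gaussian variable. This gives the stated limit of $\xi_1$.

*Conclusion.* Convergence in $C(\bar{\mathbb N})$ would force the coordinates at $m_N$ and at $\infty$ to differ by $o_p(1)$. We have $Z^{(1)}_{Nm}-Z^{(1)}_{N\infty}=-\sqrt ND_{1m}$, and by (7.3) this does not tend to zero if $\ell\le1/2$. This proves (i). If $\ell<1/2$, then $X_{1\infty}=O_p(N^{-1/2})=o_p(c_N)$, and (7.3) gives the expansion in (iii).

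For the sum, $\max_{k<K}|\beta_{k\infty}-b|=o_p(1)$, so the mean value theorem and (7.3) give
$$T_{Nm}-T_{N\infty}=-Kc_N\big(f'(b)\Psi_N+o_p(1)\big).$$
The variables $\Psi_N$ are bounded. The limit of $\xi_1$ is nondegenerate with mean one, and $\tau_N\asymp1$, so strict concavity gives $E\Psi_N\le-c$. Hence $P(\Psi_N\le-c/2)$ stays away from zero. Since $Kc_N\asymp N^{1-\ell}$, the difference does not tend to zero if $\ell\le1$, and it is not tight if $\ell<1$. As $T_{N\infty}$ is tight, (ii) and (iii) follow. $\square$

## APPENDIX: TRUNCATION IN THEOREM 1.5

Following [3], choose $\varsigma_N\to0$ so slowly that $\varsigma_N\sqrt N\to\infty$ and
$$\varsigma_N^{-4}E|v_{11}|^41\{|v_{11}|>\varsigma_N\sqrt N/2\}\to0.$$
With probability tending to one, truncation at $\varsigma_N\sqrt N/2$ changes no entry. The truncated variable has mean $o(N^{-3/2})$ and variance $1+o(1/N)$. Centering and normalizing therefore change $\mathbf S$ by $o_p(1/N)$ in operator norm. For a polynomial $\varphi$, each $\nu_k(\varphi)$ then changes by $o_p(1/N)$, uniformly in $k$, and the weighted sum changes by $o_p(1)$.

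The new entries are bounded by $\varsigma_N\sqrt N$ and converge to the old ones in $L^4$. For such entries, (1.9a) of [3] gives $P(\|\mathbf S\|>2+\sqrt y)=o(N^{-j})$ for every $j$.
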